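\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rS}{{\rm S}}
\newcommand{\rR}{{\rm R}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cR}{{\cal R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Pb}{\overline P}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The sharp remainder in the resonance path formula\\ for driven open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
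\maketitle

\begin{abstract}
Merkli and Starr wrote the reduced dynamics of a finite system, coupled to a thermal Fermi field and driven through $N$ successive Hamiltonians, as a sum over paths of resonances. Their remainder is $O(\lambda)$ in the coupling, with a constant depending on $N$, and they conjectured that it is uniform in $N$. We show that for every nontrivial finite family of Hamiltonians satisfying their assumptions and the Fermi golden rule condition, the worst remainder has exact order $\min\{1,N\lambda^2\}$. The conjecture is therefore false. If the system Hamiltonian varies, the same lower bound holds for every formula that propagates a fixed number of amplitudes, however its energies and transition coefficients are chosen. We restore uniformity in $N$, without spectral assumptions, by giving the transition coefficients an exponentially fading memory. We also find the dependence on the length of the steps and control the continuum limit through level crossings.
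\end{abstract}

\section{Introduction and outline of main results}

A $d$-level system $\rS$, $d\geq2$, is coupled to a free Fermi gas $\rR$ in its equilibrium state $\omega_\rR$ at inverse temperature $0<\beta<\infty$. The Hamiltonians are
\begin{equation}
H(p)=H_\rS+H_\rR+\lambda v,\qquad v=\sum_b G_b\otimes\phi(g_b),\qquad p=(H_\rS,v).
\label{ham}
\end{equation}
Here $H_\rR=\int_{{\mathbb R}^3}|k|^2a^*(k)a(k)\,\dd^3k$ and $\phi(g)=[a^*(g)+a(g)]/\sqrt2$. The $G_b$ form a fixed self-adjoint orthonormal basis of $\mm={\cal B}({\mathbb C}^d)$, which carries the Hilbert--Schmidt norm. A {\it protocol} is a finite sequence $w=((p_1,t_1),\ldots,(p_N,t_N))$ of steps with $t_j>0$. Its duration is $|w|=\sum_jt_j$, and its reduced dynamics is the map on $\mm$ given by
\begin{equation}
\Phi(w)O=\omega_\rR\big(\e^{\ii t_1H(p_1)}\cdots\e^{\ii t_NH(p_N)}\,O\,\e^{-\ii t_NH(p_N)}\cdots\e^{-\ii t_1H(p_1)}\big).
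\label{Phi}
\end{equation}
Step-dependent coupling constants are absorbed into $v$, so that $\lambda>0$ is the largest of them.

Merkli and Starr \cite{MS}, building on \cite{JP,MSB}, expressed $\Phi(w)$ through the resonances of the $H(p_j)$. Their remainder is uniform in the $t_j$ but not in $N$. Later work treats constant Hamiltonians for all times. The Davies semigroup \cite{D} has error $O(\lambda^2)$ for a Bose reservoir \cite{M1}, and time-uniform bounds are known under weaker regularity \cite{M2} and for nonsecular generators \cite{IM}. Slow driving in the weak coupling limit is treated in \cite{DS}. For arbitrary driving, the master equations of \cite{ML,NR,AN} come with bounds on the residual in the equation, or with error bounds that grow in time. To our knowledge, the dependence on $N$ of the remainder in \cite{MS} has remained open. We determine it here.

To a form factor $g$ we associate the function on ${\mathbb R}\times S^2$
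\begin{equation}
h(u,\sigma)=\frac{|u|^{1/4}}{\sqrt{2(1+\e^{-\beta u})}}
\begin{cases}g(\sqrt u,\sigma),&u\geq0,\\ \overline g(\sqrt{-u},\sigma),&u<0,\end{cases}
\qquad h'=\e^{-\beta u}h .
\label{h}
\end{equation}
Fix $\theta>0$. The following condition, which is that of \cite{MS}, is assumed throughout.
\begin{itemize}
\item[{\bf (R)}] {\it Regularity.} The maps $z\mapsto h_b(\cdot+z)$ and $z\mapsto h_b'(\cdot+z)$, with values in $L^2({\mathbb R}\times S^2)$, are analytic in a neighbourhood of the strip $|{\rm Im}\,z|\leq\theta$.
\end{itemize}
Put $\|v\|_\theta=3\sum_b(\sup\|h_b(\cdot+z)\|+\sup\|h_b'(\cdot+z)\|)$, with suprema over the strip. Let $\cP$ be the convex set of all $p$ with $\|v\|_\theta\leq1$; the self-adjoint matrix $H_\rS$ is arbitrary. Two further conditions on $p$ are used only where stated.
\begin{itemize}
\item[{\bf (S)}] {\it Splitting.} For small $\lambda\neq0$ the $d^2$ resonances $\varepsilon(p,r)$ are distinct, and their eigenprojections have limits $|\eta(p,r)\rangle\langle\widetilde\eta(p,r)|$ as $\lambda\to0$.
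\item[{\bf (E)}] {\it Fermi golden rule.} Only multiples of $\one$ commute with all the jump operators \eqref{jump} of the Davies generator $\cD(p)$.
\end{itemize}
Condition (S) is the splitting assumption of \cite{MS}, together with the eigenvector expansion used there. It holds when the level shift operators have simple spectrum. Condition (E) is the usual criterion for thermalization at order $\lambda^2$.

\subsection{Dynamics of $\rS$}

Write $\eta^j(r)=\eta(p_j,r)$, and similarly $\widetilde\eta^j$ and $\varepsilon^j$. The path sum of \cite{MS} is the operator
\begin{equation}
\Psi_0(w)=\sum_{r_1,\ldots,r_N}\e^{\ii\sum_jt_j\varepsilon^j(r_j)}\prod_{j=1}^{N-1}\langle\widetilde\eta^j(r_j),\eta^{j+1}(r_{j+1})\rangle\;|\eta^1(r_1)\rangle\langle\widetilde\eta^N(r_N)|
\label{path}
\end{equation}
on $\mm\cong{\mathbb C}^d\otimes{\mathbb C}^d$. Theorem 2.1 of \cite{MS} states that $\|\Phi(w)-\Psi_0(w)\|\leq C_N\lambda$. The remark following it conjectures that $C_N$ can be taken independent of $N$.

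Fix a finite family $\cP_0\subset\cP$ whose members satisfy (S). Let $\cR(N,\tau)$ be the supremum of $\|\Phi(w)-\Psi_0(w)\|$ over protocols from $\cP_0$ with at most $N$ steps, all of length at least $\tau$. Our results are as follows.

\medskip
{\bf The sharp remainder.} One always has $\cR(N,0)\leq CN\lambda^2$ for $N\lambda^2\leq1$. Suppose that (E) holds on $\cP_0$, and that two of the Hamiltonians differ by more than an operator acting on $\rR$ alone. Then, for all $N\geq1$ and small $\lambda$,
\begin{equation}
c\min\{1,N\lambda^2\}\leq\cR(N,0)\leq C\min\{1,N\lambda^2\}.
\label{sharp}
\end{equation}
If moreover an explicit number $\kappa$ is nonzero, then $\cR(N,\tau)$ has exact order $\min\{1,N\lambda^2,1/\tau\}$ for $N\geq N_0$ and $\tau\leq c\lambda^{-2}$ (Theorems \ref{upper} and \ref{lower}).

\medskip
{\bf No formula with a fixed number of states does better.} Consider any expression
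\begin{equation}
\Psi(w)=\ell\,F(p_1,t_1)\cdots F(p_N,t_N)\,\ell',
\label{nstate}
\end{equation}
where the $F(p,t)$ are $n\times n$ matrices, and $\ell':\mm\to{\mathbb C}^n$ and $\ell:{\mathbb C}^n\to\mm$ are linear maps with $\ell\ell'=1$. All of these may depend arbitrarily on $\lambda$. We call \eqref{nstate} an {\it $n$-state formula}. If $H_\rS$ varies by more than a constant and one of the Hamiltonians satisfies (E), then every $n$-state formula has worst error at least $c_n\min\{1,N\lambda^2\}$ for $N\geq N_n$ (Theorem \ref{nogo}).

\medskip
{\bf A path formula that is uniform in $N$.} The transition amplitudes in \eqref{path} can be corrected by terms $O(\lambda^2)$ so that the remainder is $O(\lambda^2)$, uniformly in $N$ and the $t_j$. The corrections depend on the earlier steps with exponentially decaying weight. In matrix form the identity is exact and needs neither (S) nor (E) (Theorem \ref{exact}).

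\medskip
{\it Discussion.} -- The class \eqref{nstate} contains \eqref{path} and products of Davies semigroups. It contains path sums over any fixed number of resonances, with arbitrary energies and with amplitudes depending on a fixed number of neighbouring Hamiltonians: one enlarges the index so that it records those Hamiltonians. It also contains models with a fixed number of auxiliary damped fermion modes. Thus \eqref{path} already has the best order possible in this class.

-- That fast switching can change relaxation is familiar from dynamical decoupling \cite{VL}. The obstruction behind Theorem \ref{nogo} is thermal. Fast switching between two Hamiltonians, with time fraction $x$, drives $\rS$ towards the Gibbs state of their average. A formula \eqref{nstate} can only produce rational functions of $x$, and the Gibbs state is not rational.

-- We obtain no rate for $c_n$ as $n\to\infty$, and the lower bound in terms of $1/\tau$ is proved only when $\kappa\neq0$.

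\subsection{Applications}

{\bf Continuum limit.} Let $s\mapsto p(s)$ be continuous, with total variation $V$. In the matrix form of the path sum, the remainder is $O(\lambda^2(1+V))$ for $\lambda^2V\leq1$, uniformly in the discretization and in time. For the spin with overlapping resonances and level crossings studied in \cite{MS}, the same bound holds for \eqref{path} itself, with $V$ the variation of the level spacing in units of $\lambda^2$. This supplies the estimate that is missing from the continuum limit in \cite{MS}.

\medskip
{\bf Repeated sudden crossings.} For a spin whose level spacing alternates between $\Delta$ and $-\Delta$, and a Gaussian form factor, we show that $\kappa\neq0$ for every $\Delta>0$. In this model the conjectured bound $O(\lambda)$ holds uniformly in $N$ exactly when the minimal step length is at least of order $1/\lambda$.

\medskip
Below, $c,C,\lambda_0$ are positive constants that may change from line to line. They may depend on $d$, $\theta$ and, once it is fixed, the family of Hamiltonians. They never depend on $\lambda$, $N$ or the $t_j$. We always take $\lambda\leq\lambda_0$.

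\section{Dynamical resonance theory}

\subsection{Description of the model}

We use the Araki--Wyss representation and the Liouville operator of \cite{JP}, in the form given in \cite[Section 2 and Appendix A]{MS}. Let ${\cal F}$ be the fermionic Fock space over $L^2({\mathbb R}\times S^2)$, with vacuum $\Omega$ and number operator $\cN$. The field $\phi(g)$ is represented by $[a^*(h)+a(h)]/\sqrt2$, the state $\omega_\rR$ by $\Omega$, and the free dynamics by $h\mapsto\e^{\ii tu}h$.

Identify an observable $O\otimes Y$ with the vector $O\otimes Y\Omega\in\mm\otimes{\cal F}$. The commutator with $v$ then becomes the bounded operator
\begin{align*}
I(v)(O\otimes\psi)=\frac1{\sqrt2}\sum_b\Big(&G_bO\otimes[a^*(h_b)+a(h_b)]\psi\\
&-OG_b\otimes[a^*(h_b)(-1)^\cN+(-1)^\cN a(h_b')]\psi\Big).
\end{align*}
Let $P$ be the projection onto $\mm\otimes\Omega\cong\mm$, and $\Pb=1-P$. With $K(p)=[H_\rS,\cdot\,]+\dd\Gamma(u)+\lambda I(v)$ we have $\Phi(w)=P\e^{\ii t_1K(p_1)}\cdots\e^{\ii t_NK(p_N)}P$.

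Translation of $u$ by a real number $z$ fixes $\Omega$ and transforms $K(p)$ into
$$K_z(p)=[H_\rS,\cdot\,]+\dd\Gamma(u)+z\cN+\lambda I_z(v).$$
By (R), $I_z(v)$ is analytic in the strip and $\|I_z(v)\|\leq\|v\|_\theta$. The Dyson series shows that $P\prod_j\e^{\ii t_jK_z(p_j)}P$ is continuous for $0\leq{\rm Im}\,z\leq\theta$ and analytic in the interior. It is constant for real $z$, hence constant. Therefore
\begin{equation}
\Phi(w)=P\e^{t_1\cK(p_1)}\cdots\e^{t_N\cK(p_N)}P,\qquad
\cK(p)=\ii K_{\ii\theta}(p)=\begin{pmatrix}A&B_-\\B_+&D\end{pmatrix},
\label{block}
\end{equation}
where the blocks refer to $P$ and $\Pb$. Here $A=\ii[H_\rS,\cdot\,]$ is skew-adjoint, the domain of $D$ is independent of $p$, and for $\lambda\leq\theta/12$
\begin{equation}
\|B_\pm\|\leq\lambda,\qquad\|\e^{sD}\|\leq\e^{-3\theta s/4}\quad(s\geq0),\qquad A\one=B_+\one=0.
\label{basic}
\end{equation}
The {\it resonances} are the spectral points of $K_{\ii\theta}(p)$ with imaginary part less than $\theta/2$. The maps $\Phi(w)$ are unital and completely positive, so any product of them has norm at most $\sqrt d$ on $\mm$.

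\subsection{The path formula and upper bounds}

Put $\delta(p,p')=\min\{1,\|H_\rS-H_\rS'\|+\|v-v'\|_\theta\}$. For a protocol, let $\delta_j=\delta(p_j,p_{j+1})$ for $j<N$, and let $\delta_N=1$.

\begin{theorem}[Path formula with memory]\label{exact}
There are $\lambda_0$ and $C$, depending only on $d$ and $\theta$, with the following property. To each $p\in\cP$ belongs an operator $M(p)$ on $\mm$ whose eigenvalues are $\ii$ times the resonances, and for every protocol:
\begin{itemize}
\item[(a)] There are operators $T_j$ with $\|T_j-1\|\leq C\lambda^2\delta_j$ such that
\begin{equation}
\Phi(w)=\e^{t_1M(p_1)}T_1\,\e^{t_2M(p_2)}T_2\cdots\e^{t_NM(p_N)}T_N.
\label{factor}
\end{equation}
\item[(b)] $T_j$ depends only on the first $j$ steps and on $p_{j+1}$. Changing the protocol only at times more than $\tau$ before the end of step $j$ changes $T_j$ by at most $C\lambda^2\delta_j\e^{-\theta\tau/2}$.
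\item[(c)] With $\epsilon=\lambda^2\sum_j\delta_j$,
$$\big\|\Phi(w)-\e^{t_1M(p_1)}\cdots\e^{t_NM(p_N)}\big\|\leq C\epsilon\,\e^{C\epsilon}.$$
\end{itemize}
\end{theorem}

By (b), $T_1$ has a limit as $t_1\to\infty$. We call it $T(p_1,p_2)$, with $p_2=\emptyset$ if $N=1$.

\begin{theorem}[Upper bounds]\label{upper}
Let $\cP_0\subset\cP$ be finite and satisfy (S). Let $w$ be a protocol from $\cP_0$ and $\tau=\min_jt_j$.
\begin{itemize}
\item[(a)] $\|\Phi(w)-\Psi_0(w)\|\leq CN\lambda^2\e^{CN\lambda^2}$.
\item[(b)] If (E) holds on $\cP_0$, then $\|\Phi(w)-\Psi_0(w)\|\leq C\min\{1,N\lambda^2,\lambda^2+1/\tau\}$.
\item[(c)] If (E) holds on $\cP_0$ and $\tau$ exceeds a constant $\tau_0$, then replacing every $T_j$ in \eqref{factor} by $T(p_j,p_{j+1})$, with $p_{N+1}=\emptyset$, causes an error of at most $C\e^{-\theta\tau/2}$.
\end{itemize}
\end{theorem}

{\it Remarks.} 1. The proof of Theorem \ref{upper}(a) is unchanged if step $j$ has its own coupling $|\lambda_j|\leq\lambda$. It therefore improves the remainder of \cite[Theorem 2.1]{MS} under the same hypotheses.

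2. Part (c) gives an $n$-state formula with error $O(\lambda^2)$, uniformly in $N$, when all steps are longer than $C\log(1/\lambda)$.

3. The $T_j$ are slippage operators in the sense of \cite{SSO}, inserted at every switch. We construct them by the standard Riccati method for invariant subspaces. For constant Hamiltonians, a closely related construction of a generator and a slippage matrix is given in \cite{B}.

\medskip
We prove the two theorems in four steps.

\subsubsection{The resonance generator}

\begin{lemma}\label{X}
There is a map $X(p):\mm\to{\rm dom}(D)$ such that $M(p)=A+B_-X(p)$ satisfies
\begin{equation}
\cK(p)\,(P+X(p))=(P+X(p))\,M(p).
\label{inter}
\end{equation}
Moreover $X(p)\one=0$, $\|X(p)\|\leq C\lambda$ and $\|X(p)-X(p')\|\leq C\lambda\,\delta(p,p')$. The operator $M(p)$ is analytic in $\lambda^2$, and its eigenvalues are $\ii$ times the resonances.
\end{lemma}

{\it Proof.} By \eqref{basic}, the right side of
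\begin{equation}
X=\int_0^\infty\e^{sD}(B_+-XB_-X)\e^{-sA}\,\dd s
\label{fix}
\end{equation}
is a contraction of the ball $\|X\|\leq1/2$, with constant at most $1/9$ and values of norm at most $2\lambda/\theta$. It preserves the condition $X\one=0$. Let $X$ be its fixed point. If $AO=\ii eO$, then \eqref{fix} reads $XO=(\ii e-D)^{-1}(B_+-XB_-X)O$. Hence $X$ maps into ${\rm dom}(D)$ and $B_++DX=XM$, which is \eqref{inter}.

By Duhamel's formula, changing $p$ to $p'$ at fixed $\|X\|\leq2\lambda/\theta$ changes the right side of \eqref{fix} by at most $C\lambda(\|H_\rS-H_\rS'\|+\|v-v'\|_\theta)$. Together with $\|X\|\leq C\lambda$, this gives the Lipschitz bound. The iteration converges uniformly for small complex $\lambda$, so $M$ is analytic in $\lambda$. It is even, because conjugation by $(-1)^\cN$ changes the sign of $\lambda$. Finally,
\begin{equation}
\begin{pmatrix}1&0\\-X&1\end{pmatrix}\cK\begin{pmatrix}1&0\\X&1\end{pmatrix}=\begin{pmatrix}M&B_-\\0&D-XB_-\end{pmatrix}.
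\label{tri}
\end{equation}
The spectrum of $D-XB_-$ lies in ${\rm Re}\,z\leq-2\theta/3$, and that of $M$ lies in $|{\rm Re}\,z|\leq\lambda$. \qed

\subsubsection{The memory of the reservoir}

Fix a protocol, and write $A(t)$, $B_\pm(t)$, $D(t)$ for the blocks in force at time $t$. Let ${\cal U}(s,t)$, $U(s,t)$ and $U_D(s,t)$ be the propagators from $s$ to $t$ generated by $\cK$, $A$ and $D$, with later times to the right. Put $\Phi(t)=P{\cal U}(0,t)P$ and $\Gamma(t)=P{\cal U}(0,t)\Pb$. These finite rank operators are norm continuous in $t$. Between switches they satisfy
$$\dot\Phi=\Phi A+\Gamma B_+,\qquad\dot\Gamma=\Phi B_-+\Gamma D,$$
where the second equation holds on ${\rm dom}(D)$.

\begin{lemma}\label{Xi}
The operator $\Phi(t)$ is invertible, and $\Xi(t)=\Phi(t)^{-1}\Gamma(t)$ satisfies $\|\Xi(t)\|\leq C\lambda$. If two protocols agree during their last $\tau$ units of time, their final values of $\Xi$ differ by at most $C\lambda\e^{-\theta\tau/2}$. For any two protocols,
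\begin{equation}
\|\Phi(ww')-\Phi(w)\Phi(w')\|\leq C\lambda^2.
\label{almost}
\end{equation}
\end{lemma}

{\it Proof.} As long as $\Phi$ is invertible, we have
\begin{equation}
\dot\Phi=\Phi(A+\Xi B_+),
\label{tcl}
\end{equation}
which is the time-convolutionless form of the evolution. Also $\dot\Xi=B_-+\Xi D-A\Xi-\Xi B_+\Xi$ on ${\rm dom}(D)$. Differentiating $U(s,t)^{-1}\Xi(s)U_D(s,t)$ in $s$ on this domain gives
\begin{equation}
\Xi(t)=U(t_0,t)^{-1}\Xi(t_0)U_D(t_0,t)+\int_{t_0}^tU(s,t)^{-1}(B_--\Xi B_+\Xi)(s)\,U_D(s,t)\,\dd s.
\label{ric}
\end{equation}
Take $t_0=0$, where $\Xi=0$. If $\|\Xi\|\leq1$ on $[0,t)$, then \eqref{tcl} keeps $\Phi$ invertible up to and including $t$, and \eqref{ric} gives $\|\Xi\|\leq3\lambda/\theta\leq1/4$ on $[0,t]$. By continuity, both statements hold for all times.

For two protocols that agree from $t_0$ on, the norm $f(t)$ of the difference of their $\Xi$'s obeys
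$$f(t)\leq\e^{-3\theta(t-t_0)/4}f(t_0)+\lambda\int_{t_0}^t\e^{-3\theta(t-s)/4}f(s)\,\dd s.$$
Gronwall's inequality gives the second claim.

By \eqref{block}, the difference in \eqref{almost} is the product of $\Gamma=\Phi\Xi=O(\lambda)$, taken along $w$, and of
$$\Pb{\cal U}(0,t)P=\int_0^tU_D(0,s)B_+(s)\,P{\cal U}(s,t)P\,\dd s,$$
taken along $w'$. The latter is $O(\lambda)$ as well, because $P{\cal U}(s,t)P$ is the reduced dynamics of a protocol. \qed

\subsubsection{Proof of Theorem \ref{exact}}

Let $s_j=t_1+\cdots+t_j$, $X_j=X(p_j)$ and $X_{N+1}=0$. By \eqref{inter}, during step $j$ the operator
$$Z(t)=P{\cal U}(0,t)(P+X_j)=\Phi(t)(1+\Xi(t)X_j)$$
solves $\dot Z=ZM(p_j)$. It starts at $Z(0)=1$. At time $s_j$ it is multiplied on the right by
\begin{equation}
T_j=(1+\Xi X_j)^{-1}(1+\Xi X_{j+1})=1+(1+\Xi X_j)^{-1}\Xi\,(X_{j+1}-X_j),\qquad\Xi=\Xi(s_j).
\label{T}
\end{equation}
After the last multiplication it equals $\Phi(w)$. This proves \eqref{factor}, and the bounds in (a) and (b) follow from \eqref{T} and Lemmas \ref{X} and \ref{Xi}. Note also that $T_j\one=\one$ and $\|Z(t)\|\leq C$. Part (c) is the case $S_j=1$ of the next lemma.

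\begin{lemma}\label{compare}
Let $S_1,\ldots,S_N$ be operators on $\mm$ with $\|S_j-1\|\leq C\lambda^2$, and let $E_j=S_j^{-1}\e^{t_jM(p_j)}S_j$. Then
$$\|\Phi(w)-E_1\cdots E_N\|\leq C\epsilon\,\e^{C\epsilon},\qquad\epsilon=\lambda^2\sum_{j=1}^N\delta_j+\sum_{j=1}^{N-1}\|S_{j+1}-S_j\|.$$
\end{lemma}

{\it Proof.} Put $\widehat T_0=S_1$ and $\widehat T_j=S_j^{-1}T_jS_{j+1}$, with $S_{N+1}=1$. Then
\begin{equation}
\Phi(w)=\widehat T_0E_1\widehat T_1\cdots E_N\widehat T_N.
\label{hat}
\end{equation}
The partial products $Z_j=\widehat T_0E_1\cdots\widehat T_{j-1}E_j=Z(s_j-0)S_j$ are bounded by $C$. With $Z_0=1$, telescoping gives
\begin{equation}
\Phi(w)-E_1\cdots E_N=\sum_{j=0}^NZ_j(\widehat T_j-1)E_{j+1}\cdots E_N.
\label{tel}
\end{equation}
We have $\|\widehat T_j-1\|\leq\epsilon_j$, where $\epsilon_0=\epsilon_N=C\lambda^2$ and $\epsilon_j=C(\lambda^2\delta_j+\|S_{j+1}-S_j\|)$ otherwise.

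Let $m_i=\|E_{i+1}\cdots E_N\|$. Applying \eqref{tel} to the protocol made of the steps after $i$ yields
$$m_i\leq\sqrt d+C\lambda^2m_i+C\sum_{j>i}\epsilon_jm_j.$$
Absorb the second term on the left. Backward induction then gives $m_i\leq C\e^{C\epsilon}$, and we insert this into \eqref{tel}. \qed

\subsubsection{Proof of Theorem \ref{upper}}

Write $M=A+\lambda^2M_2+O(\lambda^4)$. Theorem \ref{exact}(c) with $N=1$ gives $\|\Phi(p,t)-\e^{tM}\|\leq C\lambda^2$ for all $t$. Comparing the coefficients of $\lambda^2$ and using \eqref{dyson} and \eqref{davies} of the Appendix, we get
\begin{equation}
\cD(p)=\lim_{t\to\infty}\frac1t\int_0^t\e^{sA}M_2\e^{-sA}\,\dd s.
\label{average}
\end{equation}
The restrictions of $\cD(p)$ to the eigenspaces of $A$ are the level shift operators, up to a constant factor. If they have simple spectra, (S) follows from degenerate perturbation theory.

Assume (S). By \eqref{tri}, the eigenprojections $\Pi_r(\lambda)$ of $M$ converge to $\Pi_r(0)=|\eta(r)\rangle\langle\widetilde\eta(r)|$. An eigenprojection of an analytic matrix family that stays bounded near a point is analytic there \cite[Theorems II.1.8 and II.1.9]{K}. So the $\Pi_r$ are analytic in $\lambda^2$. Put
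\begin{equation}
S=\sum_r\Pi_r(\lambda)\Pi_r(0)=1+O(\lambda^2),\qquad M_0=S^{-1}MS=\sum_r\ii\varepsilon(r)\Pi_r(0).
\label{S}
\end{equation}
Then $\Psi_0(w)=\e^{t_1M_0(p_1)}\cdots\e^{t_NM_0(p_N)}$, and Lemma \ref{compare} proves (a). Since $\widehat T_0$ and $\widehat T_N$ are $1+O(\lambda^2)$, formula \eqref{hat} also proves a claim made in the introduction: with the amplitudes $\langle\widetilde\eta^j(r_j),\widehat T_j\eta^{j+1}(r_{j+1})\rangle$, the remainder in \eqref{path} is $O(\lambda^2)$ uniformly in $N$.

We have $S\one=\one$, because $M\one=0$ for all $\lambda$. The coefficient of $\lambda^2$ in $M_0$ commutes with $A$, and it differs from $M_2$ by a commutator with $A$. Hence \eqref{average} gives
\begin{equation}
M_0=A+\lambda^2\cD(p)+O(\lambda^4),\qquad M_0\one=0.
\label{M0}
\end{equation}

For an operator $Y$ that preserves ${\mathbb C}\one$, let $\|Y\|_\circ$ be its norm on $\mm/{\mathbb C}\one$. Relaxation results of the following kind are proved in \cite{MB,WMT}. We include an argument that covers switching dissipators.

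\begin{lemma}\label{mix}
Let $\cP_0$ be finite and satisfy (E). For $p_j\in\cP_0$ and arbitrary self-adjoint matrices $H_j$, put ${\cal L}_j=\ii[H_j,\cdot\,]+\lambda^2\cD(p_j)$. Then
$$\|\e^{t_1{\cal L}_1}\cdots\e^{t_N{\cal L}_N}\|_\circ\leq C\e^{-c\lambda^2(t_1+\cdots+t_N)}.$$
\end{lemma}

{\it Proof.} Evolve a density matrix with the dual maps, and let $\mu_1\leq\cdots\leq\mu_d$ be its eigenvalues, with eigenvectors $e_i$. The state is piecewise analytic in time. So, except at finitely many times,
$$\dot\mu_i=\lambda^2\sum_l(q_{il}\mu_l-q_{li}\mu_i),\qquad q_{il}=\pi\sum_e\int_{S^2}|\langle e_i,J_e(\sigma)e_l\rangle|^2\,\dd\sigma,$$
where the $J_e$ are the jump operators \eqref{jump}. Their span is closed under adjoints, so by (E) they have no common nontrivial invariant subspace. By compactness, $\sum_{i\leq k<l}q_{il}\geq c$ for every orthonormal basis and every $1\leq k<d$.

The sums $m_k=\mu_1+\cdots+\mu_k$ therefore obey $\dot m_k\geq\lambda^2(c\,m_{k+1}/d-Cm_k)$, and $m_d=1$. Downward induction gives
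$$m_k(t)\geq\e^{-C\lambda^2t}\,\frac{(c\lambda^2t/d)^{d-k}}{(d-k)!}.$$
Thus after time $\lambda^{-2}$ every state dominates $c'\one$, for a fixed $c'>0$. Each time interval of this length then contracts the trace norm of traceless self-adjoint matrices by the factor $1-dc'$. Iteration and duality finish the proof. \qed

Now assume (E). By \eqref{M0}, Lemma \ref{mix} and Gronwall's inequality on $\mm/{\mathbb C}\one$,
\begin{equation}
\|\Psi_0(w)\|_\circ\leq C\e^{-c\lambda^2|w|}.
\label{decay}
\end{equation}
If $Y\one=0$, then $\|Y\Psi_0\|\leq\|Y\|\,\|\Psi_0\|_\circ$. Applied to $Y=\widehat T_j-1$ in \eqref{tel}, this gives
$$\|\Phi(w)-\Psi_0(w)\|\leq C\lambda^2\sum_{j=0}^N\e^{-c\lambda^2(|w|-s_j)}\leq C\min\{N\lambda^2,\lambda^2+1/\tau\}.$$
Applied to the $O(\lambda^4)$ term of \eqref{M0} in Duhamel's formula, it shows that $\Psi_0(w)$ is within $C\lambda^2$ of the product of the Davies semigroups. Hence $\|\Psi_0(w)\|\leq C$, and (b) follows.

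For (c), telescope as in \eqref{tel}, with the differences $T_j-T(p_j,p_{j+1})$. These annihilate $\one$ and have norm at most $C\lambda^2\e^{-\theta\tau/2}$. The product to the right of the $j$th difference is obtained from a product $\Psi_0$ by inserting at most $N-j+1$ factors $1+O(\lambda^2)$, each of which fixes $\one$. Expanding these factors and using \eqref{decay} between them bounds its norm $\|\cdot\|_\circ$ by
$$C\e^{-c\lambda^2(|w|-s_j)}(1+C\lambda^2)^{N-j+1}.$$
Since $N-j\leq(|w|-s_j)/\tau$, this is at most $C\e^{-c\lambda^2(|w|-s_j)/2}$ when $\tau\geq\tau_0$. Summation over $j$ gives $C\e^{-\theta\tau/2}(\lambda^2+1/\tau)$. \qed

\section{Lower bounds}

\begin{theorem}[All $n$-state formulas]\label{nogo}
Let $p,p'\in\cP$. Suppose that $p$ satisfies (E) and that $H_\rS-H_\rS'$ is not a multiple of $\one$. For each $n$ there are positive constants $c_n,N_n,\lambda_n$ such that the following holds for $\lambda\leq\lambda_n$ and $N\geq N_n$. For every $n$-state formula $\Psi$ there is a protocol $w$ from $\{p,p'\}$, with at most $N$ steps, such that
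$$\|\Phi(w)-\Psi(w)\|\geq c_n\min\{1,N\lambda^2\}.$$
\end{theorem}

Let $\mathring v$ be the interaction $v$ with each $G_b$ replaced by its traceless part. Define the symmetric, nonnegative form
$$(v,v')={\rm Re}\,({\rm tr}\otimes\omega_\rR)(\mathring v\,\mathring v').$$
It is invariant under the uncoupled evolutions. Let $v_p(s)$ be the interaction of $p$, evolved for time $s$ with $H_\rS+H_\rR$, and put
\begin{equation}
\kappa(p,p')=\int_0^\infty\!\!\int_0^\infty\big(v_p(-s)-v_{p'}(-s),\,v_p(s')-v_{p'}(s')\big)\,\dd s\,\dd s'.
\label{kappa}
\end{equation}
The integral converges, since reservoir correlations decay exponentially (see the Appendix).

\begin{theorem}[Sharp remainder]\label{lower}
Let $\cP_0\subset\cP$ be finite and satisfy (S) and (E).
\begin{itemize}
\item[(a)] Suppose there are $p,p'\in\cP_0$ such that $H_\rS-H_\rS'\notin{\mathbb R}\one$ or $\mathring v\neq\mathring v'$. Then \eqref{sharp} holds for all $N\geq1$.
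\item[(b)] Suppose that $\kappa(p,p')\neq0$ for some $p,p'\in\cP_0$. Then, for $N\geq N_0$ and $0\leq\tau\leq c\lambda^{-2}$,
$$c\min\{1,N\lambda^2,1/\tau\}\leq\cR(N,\tau)\leq C\min\{1,N\lambda^2,1/\tau\}.$$
\end{itemize}
\end{theorem}

Both proofs use the second order term $\Theta(w)$ of the Dyson series. It is defined by
$$\Phi(w)U(w)^{-1}=1+\lambda^2\Theta(w)+O_w(\lambda^4),$$
where $U(w)$ is the unitary on $\mm$ obtained at $\lambda=0$. Its properties are collected in the Appendix.

\subsection{Proof of Theorem \ref{nogo}}

Let $\cW$ be the set of protocols from $\{p,p'\}$, including the empty one. It is a monoid under concatenation. Regard the linear maps on $\mm$ as a real Euclidean space ${\cal V}$ of dimension $2d^4$, with Hilbert--Schmidt norm $|\cdot|$.

The {\it rank} of a function $f:\cW\to{\mathbb R}$ is the rank of the infinite matrix $(f(w'w))_{w',w}$. We use two elementary facts from realization theory \cite{CP,F}; for rank as a measure of the memory of an open system, see also \cite{LY}.

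First, if $f$ has rank $k$, then $f(w)=\langle\xi,F(w)\xi'\rangle$ for a $k\times k$ matrix function with $F(ww')=F(w)F(w')$. Indeed, let $F(w)$ act by $g\mapsto g(\cdot\,w)$ on the span of the translates of $f$. Second, the real and imaginary parts of the entries of a multiplicative $m\times m$ matrix function span a translation invariant space. Its elements therefore have rank at most $2m^2$.

\subsubsection{The second order term is far from finite rank}

\begin{lemma}\label{trans}
There is a unit vector $\varphi_0\in{\cal V}$ such that $\vartheta(w)=\langle\varphi_0,\Theta(w)\rangle$ satisfies $\sup_w|\vartheta(w)-f(w)|=\infty$ for every $f$ of finite rank.
\end{lemma}

{\it Proof.} Put $p_x=(1-x)p+xp'$ for $x\in[0,1]$. Suppose that $\varphi\in{\cal V}$ and $|\langle\varphi,\Theta\rangle-f|\leq L$ on $\cW$, where $f=\langle\xi,F\xi'\rangle$ has rank $k$. We first show that $\langle\varphi,\cD(p_x)\rangle$ is a rational function of $x$ outside a finite set.

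Let $w_m$ be the random protocol with $m$ independent steps of length $s$, each equal to $p'$ with probability $x$ and to $p$ otherwise. Then
$$\EE f(w_m)=\langle\xi,F_x^m\xi'\rangle,\qquad F_x=(1-x)F(p,s)+xF(p',s).$$
Since $|f(w)|\leq L+C|w|$, the series
$$g_{s,\epsilon}(x)=\epsilon^2s\sum_{m\geq0}z^m\,\EE f(w_m),\qquad z=\e^{-\epsilon s},$$
converges for $\epsilon>0$. Analytic continuation from small $z$ gives
$$\det(1-zF_x)\,g_{s,\epsilon}(x)=\epsilon^2s\,\langle\xi,{\rm adj}(1-zF_x)\xi'\rangle.$$
For fixed $s$ and all but finitely many $\epsilon$, the determinant is not the zero polynomial in $x$. In that case $g=g_{s,\epsilon}$ has the following property:
\begin{equation}
\mbox{the functions $x^i$ and $x^ig(x)$, $0\leq i\leq k$, are linearly dependent on $[0,1]$.}
\label{dep}
\end{equation}
Property \eqref{dep} amounts to the vanishing of determinants, each involving finitely many values of $g$. It is therefore closed in the topology of pointwise convergence. In particular it holds for all $s$ and $\epsilon$.

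Let $s\to0$ with $ms\to t$. By the law of large numbers, the indicator function of the steps equal to $p'$ converges weakly to the constant $x$, almost surely. The uncoupled propagators of $\rS$ then converge, uniformly on bounded intervals, to that of $p_x$. In the double integral \eqref{dyson} the indicator enters at most linearly in each time variable, multiplied by uniformly convergent continuous kernels. Hence $\Theta(w_m)\to\Theta(p_x,t)$. Dominated convergence yields
$$\limsup_{s\to0}\Big|g_{s,\epsilon}(x)-\epsilon^2\int_0^\infty\e^{-\epsilon t}\langle\varphi,\Theta(p_x,t)\rangle\,\dd t\Big|\leq L\epsilon.$$
By \eqref{davies}, the second term tends to $\langle\varphi,\cD(p_x)\rangle$ as $\epsilon\to0$. So this function satisfies \eqref{dep}, and it is rational outside a finite set.

If the lemma were false, this would apply to every vector $\varphi$ of a basis, and $\cD(p_x)$ would be rational outside a finite set. For small $x$, $p_x$ satisfies (E), as shown in the Appendix. By Lemma \ref{mix}, the Gibbs state
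$$\rho_x=\e^{-\beta H_x}/\tr\e^{-\beta H_x},\qquad H_x=(1-x)H_\rS+xH_\rS',$$
is then the only solution of the linear system $\cD(p_x)^*\rho=0$, $\tr\rho=1$. By Cramer's rule, $\rho_x$ is rational on an interval.

The function $\det\rho_x$ is real analytic on ${\mathbb R}$, so it is rational on all of ${\mathbb R}$. It is also positive. But the spectral width of $H_x$ grows linearly as $x\to\infty$, because $H_\rS'-H_\rS$ is not scalar. Hence $\det\rho_x$ decays exponentially, which is impossible for a nonzero rational function. \qed

\begin{lemma}\label{finite}
For all $k$ and $L$ there is a finite set $\cW_0\subset\cW$ such that $\max_{\cW_0}|\vartheta-f|>L$ for every $f$ of rank at most $k$.
\end{lemma}

{\it Proof.} The product $\prod_{w\in\cW}[\vartheta(w)-L,\vartheta(w)+L]$ is compact. By Lemma \ref{trans}, it is covered by the open sets on which some minor of order $k+1$ of $(f(w'w))$ is nonzero. Choose a finite subcover, and let $\cW_0$ consist of the protocols that occur in its minors. \qed

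\subsubsection{Amplification of the error}

We now construct two random protocols which a given $n$-state formula cannot distinguish on average, but whose true dynamics differ.

Let $\Psi=\ell F\ell'$, where $F$ is extended multiplicatively to $\cW$. Let $\cA(w)Y=U(w)YU(w)^{-1}$, an orthogonal map of ${\cal V}$. In orthonormal bases, form the multiplicative matrix function
$${\bf F}(w)=\big(F(w)\otimes\overline{U(w)}\big)\oplus\cA(w)\oplus\big(\cA(w)\otimes\cA(w)\big)\oplus1.$$
The entries of $\Psi(w)U(w)^{-1}$ are linear combinations of its entries. All real linear combinations of the real and imaginary parts of the entries of ${\bf F}$ have rank at most some $k=k(n,d)$.

Take $\cW_0$ from Lemma \ref{finite}, with this $k$ and a constant $L=L(d,\theta)$ fixed below. The set $\cW_0$ depends neither on $\lambda$ nor on $\Psi$. By the Hahn--Banach theorem there is $\nu:\cW_0\to{\mathbb R}$ with
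\begin{equation}
\sum_w|\nu(w)|=1,\qquad\sum_w\nu(w){\bf F}(w)=0,\qquad|Y|\geq L\ \mbox{ for }\ Y=\sum_w\nu(w)\Theta(w).
\label{nu}
\end{equation}
In particular $\sum_w\nu(w)=0$. Thus $|\nu|+y\nu$ is a probability distribution on $\cW_0$ for every $y\in[-1,1]$, and the mean of ${\bf F}$ under it does not depend on $y$.

Let $\varphi\in{\cal V}$ with $|\varphi|\leq1$. Draw blocks $w_1,\ldots,w_m\in\cW_0$ one after another, giving $w_i$ the conditional law $|\nu|+y_i\nu$, where
$$y_i=\langle\varphi,\cA_{i-1}Y\rangle/|Y|,\qquad\cA_{i-1}=\cA(w_1\cdots w_{i-1}).$$
Denote the expectation by $\EE_\varphi$. By induction on $i$, $\EE_\varphi{\bf F}(w_1\cdots w_i)$ is independent of $\varphi$. So are the expectations of $\cA_i$, of $\cA_i\otimes\cA_i$, and of $\Psi(w)U(w)^{-1}$, where $w=w_1\cdots w_m$.

Put $\Sigma=\sum_{i=1}^m\cA_{i-1}\Theta(w_i)$. Conditioning the $i$th term on the earlier blocks, we obtain
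$$(\EE_\varphi-\EE_0)\langle\varphi,\Sigma\rangle=\frac1{|Y|}\sum_{i=1}^m\EE_0\langle\varphi,\cA_{i-1}Y\rangle^2.$$
As $\varphi$ runs through an orthonormal basis of ${\cal V}$, the right sides add up to $m|Y|$. Hence there is a unit vector $\varphi$ with
\begin{equation}
(\EE_\varphi-\EE_0)\langle\varphi,\Sigma\rangle\geq mL/(2d^4).
\label{gain}
\end{equation}

By \eqref{almost} and telescoping, $|\Phi(w)-\Phi(w_1)\cdots\Phi(w_m)|\leq C_0m\lambda^2$, where $C_0$ depends only on $d$ and $\theta$. Moreover,
$$\Phi(w_1)\cdots\Phi(w_m)U(w)^{-1}=\prod_{i=1}^m\big(1+\lambda^2\cA_{i-1}\Theta(w_i)+O(\lambda^4)\big).$$
So for $m\lambda^2\leq1$, with a constant $C_1\geq1$ depending on $\cW_0$,
$$|\Phi(w)U(w)^{-1}-1-\lambda^2\Sigma|\leq C_0m\lambda^2+C_1m^2\lambda^4.$$
Fix $L=2d^4(2C_0+2)$ and let $m\lambda^2\leq1/(2C_1)$. Together with \eqref{gain}, this gives
$$(\EE_\varphi-\EE_0)\big\langle\varphi,(\Phi(w)-\Psi(w))U(w)^{-1}\big\rangle\geq m\lambda^2.$$
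Hence some concatenation $w$ of $m$ blocks has $|\Phi(w)-\Psi(w)|\geq m\lambda^2/2$. Let $N_n$ be the largest number of steps of a protocol in $\cW_0$. The choice $m=\lfloor\min\{N/N_n,1/(2C_1\lambda^2)\}\rfloor$ proves Theorem \ref{nogo}. \qed

\subsection{Proof of Theorem \ref{lower}}

The upper bounds are contained in Theorem \ref{upper}(b). For the lower bounds that do not follow from Theorem \ref{nogo}, we compare determinants. We write ${\rm Tr}$ for the trace of an operator on $\mm$.

\begin{lemma}\label{det}
Let $w$ be a protocol from $\cP_0$ with $\lambda^2|w|\leq2$, and put $Q(w)=\Tr\Theta(w)-\sum_jt_j\Tr\cD(p_j)$. Then
$$\|\Phi(w)-\Psi_0(w)\|\geq c\lambda^2|Q(w)|-C\lambda^4|w|.$$
\end{lemma}

{\it Proof.} By \eqref{ric} and $\Xi=O(\lambda)$,
$$\Xi(t)B_+(t)=\int_0^tU(s,t)^{-1}B_-(s)U_D(s,t)B_+(t)\,\dd s+O(\lambda^4).$$
Expand $U_D$ in the interaction. The first order term does not contribute, because it changes the particle number by one. So $\Xi B_+$ equals $\lambda^2$ times a $\lambda$-independent operator, up to $O(\lambda^4)$, uniformly in the protocol and in $t$. Since $\Tr A=0$, Liouville's formula for \eqref{tcl} gives
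$$\log|\det\Phi(w)|=\lambda^2\Tr\Theta(w)+O(\lambda^4|w|).$$
The coefficient is identified by letting $\lambda\to0$ at fixed $w$; it is real by \eqref{trace}. Likewise, \eqref{M0} gives
$$\log|\det\Psi_0(w)|=\lambda^2\sum_jt_j\Tr\cD(p_j)+O(\lambda^4|w|).$$
For $\lambda^2|w|\leq2$, both operators are bounded and both determinants are bounded away from zero. The difference of the logarithms is thus at most $C\|\Phi(w)-\Psi_0(w)\|$. \qed

In the rest of the proof, $w$ alternates between $p$ and $p'$ and has $2m$ steps of length $\tau$. We compute $Q(w)$ from \eqref{trace}.

\medskip
{\it Proof of (b).} Let $k(p,p')=\int_0^\infty\int_0^\infty(v_p(-s),v_{p'}(s'))\,\dd s\,\dd s'$, so that
$$\kappa=k(p,p)+k(p',p')-k(p,p')-k(p',p).$$
Split the double integral \eqref{trace} according to the steps containing the two times. A single step equal to $p$, combined with the term $-\tau\Tr\cD(p)$, contributes
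$$2d\int_0^\infty\min\{s,\tau\}\,(v_p(0),v_p(s))\,\dd s=2d\,k(p,p)+O(\e^{-\theta\tau}).$$
Two adjacent steps $p,p'$ contribute $-2d\,k(p,p')+O(\e^{-\theta\tau})$. For $\tau\geq1$, all other pairs of steps contribute $O(m\e^{-\theta\tau})$ in total. Hence
$$Q(w)=2d\,m\big(\kappa+O(\e^{-\theta\tau})\big)+O(1).$$
Lemma \ref{det} now gives $\|\Phi(w)-\Psi_0(w)\|\geq cm\lambda^2$, provided that $\tau_1\leq\tau\leq c\lambda^{-2}$ and $m_0\leq m\leq(\lambda^2\tau)^{-1}$, for suitable constants $\tau_1$ and $m_0$. Choose $m=\lfloor\min\{N/2,(\lambda^2\tau)^{-1}\}\rfloor$. If the prescribed minimal length is less than $\tau_1$, use steps of length $\tau_1$. This proves (b).

\medskip
{\it Proof of (a).} Suppose first that $N$ exceeds a sufficiently large constant. If $H_\rS-H_\rS'$ is not scalar, apply Theorem \ref{nogo} to the $d^2$-state formula $\Psi_0$.

Otherwise $p$ and $p'$ have the same uncoupled evolution. The interaction along $w$ is $v_++f(t)v_-$, where $v_\pm=(v\pm v')/2$ and $f$ is the square wave of period $2\tau$ with values $\pm1$. The function $\chi(s)=(v_-,v_-(s))$ is of positive type and decays exponentially, and $\chi(0)>0$ because $\mathring v_-\neq0$. Its Fourier transform $\widehat\chi(\omega)=\int\chi(s)\e^{\ii\omega s}\dd s$ is therefore continuous, even, nonnegative and not identically zero, and it vanishes at infinity.

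Since $f$ has mean zero, the terms of $Q(w)$ that contain $v_+$ add up to $O(1)$. The Fourier series of $f$ then gives, at fixed $\tau$,
$$Q(w)=d\,|w|\Big(\widehat\chi(0)-\sum_{l\in2{\mathbb Z}+1}\frac4{\pi^2l^2}\,\widehat\chi(l\pi/\tau)\Big)+O(1).$$
If $\widehat\chi(0)>0$, the bracket is nonzero for small $\tau$. If $\widehat\chi(0)=0$, it is nonzero for any $\tau$ with $\widehat\chi(\pi/\tau)>0$. Fix such a $\tau$, and apply Lemma \ref{det} with $m$ chosen as in (b).

For bounded $N$ it suffices to find a single step with error at least $c\lambda^2$. We have
$$\Phi(p,t)-\Psi_0(p,t)=\lambda^2\big(\Theta(p,t)-t\cD(p)\big)\e^{tA}+O_t(\lambda^4).$$
The bracket is nonzero for small $t>0$, because $\Theta(p,t)=O(t^2)$ and $\cD(p)\neq0$ by (E). \qed

\section{Applications: details and proofs}

\subsection{Continuum limit}

Let $p:[0,t]\to\cP$ be continuous, with total variation $V$ in the norm $\|H_\rS\|+\|v\|_\theta$. Take $p_j=p(jt/N)$ and $t_j=t/N$. Then $\sum_j\delta_j\leq1+V$ for every $N$.

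As $N\to\infty$, $\Phi(w)$ converges to the reduced dynamics $\Phi(t)$ of $H(p(s))$, since the time-dependent part of the Hamiltonian converges uniformly in norm. The operator $M(p)$ is continuous in $p$. So the product in Theorem \ref{exact}(c) converges to the solution of $\dot\Psi=\Psi M(p(s))$, $\Psi(0)=1$. Hence
\begin{equation}
\|\Phi(t)-\Psi(t)\|\leq C\lambda^2(1+V)\e^{C\lambda^2V}.
\label{cont}
\end{equation}
No condition on gaps, crossings or relaxation is needed.

Now take the spin of \cite{MS}, with $H_\rS=\frac\Delta2\sigma_z$ and $v=\sigma_x\otimes\phi(g)$. Assume that $\gamma=\pi\int_{S^2}|h(0,\sigma)|^2\dd\sigma>0$. The continuum limit in \cite{MS} concerns the overlapping regime $\Delta=\gamma\lambda^2y$, with $|y|\leq y_{\max}<1$.

The iteration \eqref{fix} also converges for small complex $\Delta$, so $M$ is jointly analytic in $\Delta$ and $\lambda^2$. By \eqref{average} at $\Delta=0$, the operator $M/(\gamma\lambda^2)$ is analytic in $(y,\lambda^2)$, and at $\lambda=0$ it equals
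$$O\mapsto\tfrac{\ii y}2[\sigma_z,O]+\sigma_xO\sigma_x-O.$$
Conjugation by $\sigma_z$ changes the sign of $\lambda$, so it commutes with $M$. On its two eigenspaces the limiting operator has the eigenvalues $\{0,-2\}$ and $\{-1\pm\sqrt{1-y^2}\}$. They are simple on each eigenspace, also at the crossing $y=0$.

The corresponding projections are thus analytic in $(y,\lambda^2)$. Their values at $\lambda=0$ give the resonance vectors of \cite[Theorem 3.1]{MS}. The operator $S$ of \eqref{S} satisfies $S-1=O(\lambda^2)$ and $\partial_yS=O(\lambda^2)$. By Lemma \ref{compare}, the right side of \eqref{cont} bounds the remainder of the path sum \eqref{path}, with $V$ the total variation of $y$. The bound is uniform in $N$ and $t$, and so it passes to the continuum limit.

\subsection{Repeated sudden crossings}

Let $p_\pm=(\pm\frac\Delta2\sigma_z,\sigma_x\otimes\phi(g))$, with $\Delta>0$ fixed and $g(k)$ a small positive multiple of $|k|^{-1/2}\e^{-|k|^4}$. Then $h$ is proportional to $\e^{-u^2}(1+\e^{-\beta u})^{-1/2}$, so (R) holds for $\theta<\pi/\beta$. The jump operators are nonzero multiples of $\sigma_+$ and $\sigma_-$, which gives (E). The only degenerate eigenvalue of $A$ is $0$, and $\cD$ has two distinct eigenvalues on $\ker A$. This gives (S).

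Write $\phi_s$ for the freely evolved field. We have
$$v_{p_+}(s)-v_{p_-}(s)=-2\sin(\Delta s)\,\sigma_y\otimes\phi_s,\qquad{\rm Re}\,\omega_\rR(\phi_0\phi_t)=c_0\e^{-t^2/8},$$
with $c_0>0$. Inserting this into \eqref{kappa} and integrating at fixed $t=s+s'$ gives
$$\kappa=4c_0\int_0^\infty\Big(t\cos\Delta t-\frac{\sin\Delta t}\Delta\Big)\e^{-t^2/8}\,\dd t=16c_0\,\Delta\frac{\dd}{\dd\Delta}\int_0^1\e^{-2\Delta^2(1-x^2)}\,\dd x<0.$$
Here we used $\int_0^\infty\sin(\Delta t)\e^{-t^2/8}\dd t=4\int_0^\Delta\e^{-2(\Delta^2-x^2)}\dd x$.

Thus Theorem \ref{lower}(b) applies. Together with Theorem \ref{upper}(b), it shows that $\sup_N\cR(N,\tau)=O(\lambda)$ if and only if $1/\tau=O(\lambda)$.

\appendix
\section{Second order terms and the Davies generator}

Let $v_w(s)$ be the interaction in force at time $s$, evolved with the uncoupled dynamics of the protocol $w$ up to that time. Odd orders of the Dyson series vanish in the state $\omega_\rR$, so
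\begin{equation}
\begin{gathered}
\Phi(w)U(w)^{-1}=1+\lambda^2\Theta(w)+O_w(\lambda^4),\\
\Theta(w)O=-\int_{0<s<s'<|w|}\omega_\rR\big([v_w(s),[v_w(s'),O]]\big)\,\dd s\,\dd s'.
\end{gathered}
\label{dyson}
\end{equation}
The reservoir correlations are $\frac12\langle h_b,\e^{\ii su}h_{b'}\rangle$. They are $O(\e^{-\theta|s|})$, by (R) and a shift of contour. Hence $\|\Theta(w)\|\leq C|w|$.

For a single step the integrand has the form $\e^{sA}k(s'-s)\e^{-sA}$, with $k$ exponentially decaying. The limit
\begin{equation}
\cD(p)=\lim_{t\to\infty}\Theta(p,t)/t
\label{davies}
\end{equation}
therefore exists. It is the Davies generator \cite{D}. Decompose $G_b=\sum_eG_{b,e}$, where $[H_\rS,G_{b,e}]=eG_{b,e}$, and put
\begin{equation}
J_e(\sigma)=\sum_bh_b(-e,\sigma)G_{b,e}.
\label{jump}
\end{equation}
Using $t^{-1}|\int_0^t\e^{\ii xs}\dd s|^2\to2\pi\delta(x)$, one finds the standard form
$$\cD(p)O=\ii[H_{\rm LS},O]+\pi\sum_e\int_{S^2}\Big(J_e^*OJ_e-\tfrac12\{J_e^*J_e,O\}\Big)\dd\sigma,$$
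where $H_{\rm LS}$ is self-adjoint and commutes with $H_\rS$. By \eqref{h}, $J_{-e}=\e^{\beta e/2}J_e^*$. This implies $\cD(p)^*\e^{-\beta H_\rS}=0$.

Condition (E) refers to the $J_e(\sigma)$ for all $e$ and almost all $\sigma$. It persists along $p_x=(1-x)p+xp'$ for small $x$. If it did not, there would be $x_i\to0$ and traceless unit vectors $O_i\in\mm$ commuting with the jump operators of $p_{x_i}$. The sum of those jump operators whose frequencies tend to $e$ converges in $L^2(S^2)$ to $J_e$. A limit point of the $O_i$ would then contradict (E) for $p$.

Finally, the map $O\mapsto GOG'$ has trace $\tr G\,\tr G'$. Consequently $O\mapsto\omega_\rR([v,[v',O]])$ has trace $2d\,(v,v')$, and
\begin{equation}
\begin{aligned}
\Tr\Theta(w)&=-d\int_0^{|w|}\!\!\int_0^{|w|}\big(v_w(s),v_w(s')\big)\,\dd s\,\dd s',\\
\Tr\cD(p)&=-d\int_{\mathbb R}\big(v_p(0),v_p(s)\big)\,\dd s.
\end{aligned}
\label{trace}
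\end{equation}

\end{document}
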